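\documentclass[a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\refl}{\mathcal{R}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\from}{\colon}
\newcommand{\iso}{\cong}
\newcommand{\sub}{\subseteq}
\newcommand{\incl}{\hookrightarrow}
\newcommand{\du}[1]{{#1}^{\vee}}
\newcommand{\ddu}[1]{{#1}^{\vee\vee}}
\newcommand{\demph}[1]{\textbf{\textup{#1}}}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\colim}{colim}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

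\title{Matrices and the reflexive completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
A theorem of Isbell, sharpened by Avery and Leinster, identifies the
reflexive completion of a category $\A$ as the largest category in which
$\A$ is small-adequate. We give a short proof of the sharpened theorem,
assuming nothing beyond the Yoneda lemma. It rests on one self-dual
property: maps between reflexive functors, like maps between
finite-dimensional vector spaces, correspond one-to-one with matrices. The
same property gives a short proof of Avery and Leinster's theorem on limits
in reflexive completions, and extends it to weak limits.
\end{abstract}

\tableofcontents

\section{Introduction}

A linear map $h \from V \to W$ can be probed from both ends. Given a vector
$x \in V$ and a functional $g \in W^*$, we obtain a scalar $ghx$. These
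scalars make up a bilinear form on $W^* \times V$, which is the matrix of
$h$ with the bases left out. An arbitrary bilinear form on $W^* \times V$
amounts to a linear map $V \to W^{**}$. So when $W$ is reflexive, every such
form is the matrix of exactly one map $V \to W$.

The same can be done in any category $\Cc$, with a full subcategory $\A$
playing the part of the ground field. The matrix of a map $h \from c \to d$
is the family of all composites
\[
a \xrightarrow{\;x\;} c \xrightarrow{\;h\;} d \xrightarrow{\;g\;} a'
\qquad (a, a' \in \A),
\]
and one can ask whether every natural family of this shape comes from a
unique $h$. When $\Cc$ is the reflexive completion $\refl(\A)$, the answer
is yes, for the same reason as in linear algebra. This property, unlike the
definition of $\refl(\A)$, is visibly unchanged when the arrows are
reversed. It therefore lets us handle density and codensity by one
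argument.

\paragraph*{Content of the paper}
Section~\ref{sec:defs} recalls the definitions, and
Section~\ref{sec:matrices} proves two lemmas about matrices. From them we
deduce the main result, the characterization of the reflexive completion
(Theorem~\ref{thm:char}). It is Theorem~8.4 of Avery and
Leinster~\cite{AL} in full, for arbitrary locally small categories.

Section~\ref{sec:limits} is a second application, independent of the first.
There we reprove the theorem of~\cite{AL} determining the shapes of limit
that exist in the reflexive completion of every small category
(Theorem~\ref{thm:limits}).

\paragraph*{Relationship to earlier work}
The characterization originates in Theorem~1.8 of Isbell~\cite{IsbeAS}.
Avery and Leinster changed the size condition and added two conclusions,
the adequacy and the uniqueness of the comparison functor. Theirs is the
only earlier proof of the full statement known to us. It draws on nine
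preliminary results (7.7, 7.8, 7.14--7.17 and 8.1--8.3 of~\cite{AL}),
several of which have further uses in their paper. Density comes from a
cancellation lemma proved by coend calculus. Codensity needs, in addition,
the equivalence between covariant and contravariant reflexive functors.
Uniqueness comes from an end formula and the preservation of large limits
by full and faithful dense functors.

The proof below needs none of these three ingredients. Density and
codensity both follow from the one-line equation~\eqref{eq:key}, and
uniqueness follows from the standard Yoneda argument for recognizing a
nerve functor. The step that we retain is the verification that nerves are
reflexive (statement~1.5 of~\cite{IsbeAS}; Lemma~8.1 and Proposition~8.2
of~\cite{AL}), which we include with the unit map made explicit.

Matrices themselves are not new. Natural pairings with values in the
hom-sets of $\A$ are Isbell's couples (\cite{IsbeSC}, Section~1.1), and the
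transposition in Lemma~\ref{lemma:refl-matrix} is the one underlying the
conjugacy adjunction (\cite{AL}, Section~2). For categories enriched in a
quantale, Kurz and Tzimoulis use the corresponding formula for homs to
prove that MacNeille completions are unique (\cite{KT}, Section~4).
Lemma~\ref{lemma:matrix-adeq} is a two-sided relative of Isbell's
observation that a full subcategory containing a dense one is dense
(\cite{IsbeAS}, statement~1.1). Our contribution is to single out the
matrix property and to base both theorems on it.

\paragraph*{Terminology}
Size conditions aside, a matrix from $c$ to $d$ is what Garner~\cite{Garn}
calls a cylinder, from the canonical diagram on $\A \downarrow c$ to the
canonical diagram on $d \downarrow \A$. Our word is chosen for the analogy
above. The terminology concerning reflexivity and adequacy is that
of~\cite{AL}.

\paragraph*{Conventions}
Categories are unenriched and, apart from functor categories, locally
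small. We write $\Nat(X, Y)$ for the natural transformations from $X$ to
$Y$. If these are not known to form a set, a statement that a function into
$\Nat(X, Y)$ is bijective just means that each transformation has exactly
one preimage.

\section{Reflexive and adequate functors}
\label{sec:defs}

A $\Set$-valued functor $X$ is \demph{small} if it is a small colimit of
representables. In that case $\Nat(X, X')$ is always a set, by the Yoneda
lemma. Small functors $X \from \A^\op \to \Set$ and $Y \from \A \to \Set$
therefore have \demph{conjugates}, of the opposite variance:
\[
\du{X}(a) = \Nat(X, \A(-, a)),
\qquad
\du{Y}(a) = \Nat(Y, \A(a, -)).
\]

We identify $\A$ with the full subcategory of representables in
$[\A^\op, \Set]$. Thus, an element of $X(a)$ is a map $x \from a \to X$,
and an element of $\du{X}(a')$ is a map $g \from X \to a'$. If $\du{X}$ is
also small, the \demph{unit} $\eta_X \from X \to \ddu{X}$ is defined by
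evaluation, which in this notation is composition:
\begin{equation}
\label{eq:unit}
\eta_X(x)(g) = gx.
\end{equation}

\begin{defn}
We call $X \from \A^\op \to \Set$ \demph{reflexive} if $X$ and $\du{X}$ are
small and $\eta_X$ is invertible. The reflexive functors form a full
subcategory $\refl(\A)$ of $[\A^\op, \Set]$, the \demph{reflexive
completion} of $\A$.
\end{defn}

By the Yoneda lemma, $\A(-, a)$ has conjugate $\A(a, -)$ and is reflexive.
So $\A \sub \refl(\A)$, and we denote the inclusion by $J_\A$.

\begin{defn}
Let $F \from \A \to \B$ be a functor, and consider the functions
\begin{align*}
\B(b, b') &\to \Nat\bigl(\B(F-, b), \B(F-, b')\bigr),
& h &\mapsto h \circ -, \\
\B(b, b') &\to \Nat\bigl(\B(b', F-), \B(b, F-)\bigr),
& h &\mapsto - \circ h.
\end{align*}
Then $F$ is \demph{dense} if the first is bijective for all $b, b' \in \B$,
and \demph{codense} if the second is. A full and faithful functor with both
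properties is \demph{adequate}. It is \demph{small-adequate} if, moreover,
$\B(F-, b)$ and $\B(b, F-)$ are small for every $b \in \B$.
\end{defn}

These words apply to full subcategories through their inclusion functors.
Since restriction along an equivalence is bijective on natural
transformations, a full and faithful functor is adequate exactly when its
essential image is.

\section{Matrices}
\label{sec:matrices}

\begin{defn}
Let $\A$ be a full subcategory of $\Cc$, and let $c, d \in \Cc$. A
\demph{matrix} $\phi$ from $c$ to $d$ assigns a map
$\phi(g, x) \from a \to a'$ to each $x \from a \to c$ and
$g \from d \to a'$ with $a, a' \in \A$, in such a way that
\[
\phi(sg, xr) = s\,\phi(g, x)\,r
\]
for all maps $r, s$ in $\A$ for which the composites are defined. The
\demph{matrix of} a map $h \from c \to d$ is $(g, x) \mapsto ghx$. We say
that $\A \sub \Cc$ has the \demph{matrix property} if, for all $c$ and $d$,
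every matrix from $c$ to $d$ is the matrix of exactly one map $c \to d$.
\end{defn}

Reversing the arrows merely exchanges the roles of $x$ and $g$. Hence
$\A \sub \Cc$ has the matrix property if and only if $\A^\op \sub \Cc^\op$
does.

\begin{example}
For a subset $A$ of a poset $C$, the matrix property says that $c \leq d$
as soon as every element of $A$ below $c$ lies below every element of $A$
above $d$. This is how Dedekind cuts are compared.
\end{example}

\begin{lemma}
\label{lemma:refl-matrix}
For any category $\A$, the inclusion $\A \sub \refl(\A)$ has the matrix
property.
\end{lemma}

\begin{proof}
Let $X, Y \in \refl(\A)$. Naturality of a family $\phi(g, x)$ in $g$ says
that $\phi(-, x) \in \ddu{Y}(a)$ for each $x \in X(a)$, and naturality in
$x$ then says that $x \mapsto \phi(-, x)$ is a natural transformation. So a
matrix from $X$ to $Y$ is the same thing as a map $X \to \ddu{Y}$.
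By~\eqref{eq:unit}, the matrix of $h \from X \to Y$ is $\eta_Y \circ h$,
and $\eta_Y$ is invertible.
\end{proof}

\begin{lemma}
\label{lemma:matrix-adeq}
If $\A \sub \Cc$ has the matrix property, then every full subcategory $\B$
of $\Cc$ containing $\A$ is adequate in $\Cc$.
\end{lemma}

\begin{proof}
The hypothesis is self-dual, so we need only prove density. Let
$\alpha \from \Cc(-, c)|_\B \to \Cc(-, d)|_\B$ be a natural transformation.
Then $(g, x) \mapsto g\,\alpha(x)$ is a matrix, so it is the matrix of a
unique $h \from c \to d$. No map other than $h$ can induce $\alpha$. To see
that $h$ does, take $u \from b \to c$ with $b \in \B$. For all
$x \from a \to b$ and $g \from d \to a'$ with $a, a' \in \A$,
\begin{equation}
\label{eq:key}
g\,\alpha(u)\,x = g\,\alpha(ux) = ghux.
\end{equation}
Thus $\alpha(u)$ and $hu$ have the same matrix, so they are equal.
\end{proof}

\begin{remark}
Although we will not use it, the matrix property is equivalent to the
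adequacy of $\A$ in $\Cc$. One implication is the case $\B = \A$ of
Lemma~\ref{lemma:matrix-adeq}. For the other, let $\phi$ be a matrix from
$c$ to $d$. Codensity gives, for each $x \from a \to c$, a unique
$\theta(x) \from a \to d$ such that $g\,\theta(x) = \phi(g, x)$ for all
$g$. By uniqueness, $\theta$ is natural. Density then gives a unique $h$
such that $hx = \theta(x)$ for all $x$, or in other words, a unique $h$
with matrix $\phi$.
\end{remark}

\section{Characterization of the reflexive completion}
\label{sec:char}

We can now show that every small-adequate extension of $\A$ embeds into
$\refl(\A)$, in essentially one way.

\begin{thm}[Isbell; Avery and Leinster]
\label{thm:char}
Suppose that $F \from \A \to \B$ is small-adequate. Then
$b \mapsto \B(F-, b)$ defines a functor $N(F) \from \B \to \refl(\A)$, and
there is a canonical isomorphism $N(F) \circ F \iso J_\A$:
\[
\xymatrix{
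\B \ar[rr]^{N(F)} & & \refl(\A) \\
& \A. \ar[ul]^{F} \ar[ur]_{J_\A}
}
\]
The functor $N(F)$ is adequate, and every full and faithful functor
$G \from \B \to \refl(\A)$ with $GF \iso J_\A$ is isomorphic to $N(F)$.
\end{thm}

In~\cite{AL}, the functor $N(F)$ is specified by both $\B(F-, b)$ and its
conjugate $\B(b, F-)$. The isomorphism~\eqref{eq:conj} below shows that
ours is the same functor.

\begin{proof}
Put $Nb = \B(F-, b)$. As $F$ is full and faithful, it induces natural
isomorphisms $\A(-, a) \iso NFa$ and $\A(a, -) \iso \B(Fa, F-)$. The first
of these is the isomorphism in the triangle.

\emph{Reflexivity.} By density, $g \mapsto g \circ -$ gives
\begin{equation}
\label{eq:conj}
\B(b, Fa) \iso \Nat(Nb, NFa) \iso \du{(Nb)}(a),
\end{equation}
naturally in $a$ and $b$. So both $Nb$ and its conjugate are small, by the
hypothesis on $F$. Under these isomorphisms, the $a$-component of
$\eta_{Nb}$ becomes
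\[
\B(Fa, b) \to \Nat\bigl(\B(b, F-), \B(Fa, F-)\bigr),
\qquad
x \mapsto (g \mapsto gx),
\]
which is bijective by codensity. Hence $Nb \in \refl(\A)$.

\emph{Adequacy.} Density of $F$ says that $N$ is full and faithful. Its
essential image contains $\A$, since $NF \iso J_\A$, and is therefore
adequate in $\refl(\A)$ by Lemmas~\ref{lemma:refl-matrix}
and~\ref{lemma:matrix-adeq}.

\emph{Uniqueness.} The Yoneda lemma and the two hypotheses on $G$ give
\[
(Gb)(a)
\iso \refl(\A)(J_\A a, Gb)
\iso \refl(\A)(GFa, Gb)
\iso \B(Fa, b),
\]
naturally in $a$ and $b$. That is, $G \iso N$.
\end{proof}

\begin{remark}
The functor $J_\A$ is itself small-adequate. It is adequate by
Lemmas~\ref{lemma:refl-matrix} and~\ref{lemma:matrix-adeq} with $\B = \A$,
and the functors $\refl(\A)(J_\A -, X) \iso X$ and
$\refl(\A)(X, J_\A -) = \du{X}$ are small when $X$ is reflexive. So
Theorem~\ref{thm:char} does exhibit $\refl(\A)$ as the largest
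small-adequate extension of $\A$.
\end{remark}

\section{Limits in reflexive completions}
\label{sec:limits}

The matrix property also explains why reflexive completions have so few
limits: it can force an object to have incompatible endomorphisms. Before
showing this, we deal with the limits that do exist. The next two lemmas
are known (see Proposition~10.1, Lemma~11.2, Proposition~11.3 and
Lemma~11.5 of~\cite{AL}). We include proofs, close to the ones there, to
keep the account self-contained.

A category is \demph{Cauchy complete} if its idempotents split. A small
category $\I$ is an \demph{absolute limit shape} if limits of shape $\I$
are preserved by all functors. A \demph{weak limit} of a diagram is a cone
through which every cone factors, not necessarily uniquely.

\begin{lemma}
\label{lemma:abs}
For a small category $\I$, being an absolute limit shape is equivalent to
the existence of a cone on $\id_\I$. When these conditions hold, every
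Cauchy complete category has $\I$-limits.
\end{lemma}

\begin{proof}
Let $(u_i \from k \to i)$ be a cone on $\id_\I$, so that in particular
$u_k u_k = u_k$. For any diagram $D$ of shape $\I$, the equations
$f = r_k$ and $r_i = (Du_i) f$ set up a bijection between cones
$(r_i \from c \to Di)$ and maps $f \from c \to Dk$ with $(Du_k) f = f$. A
limit of $D$ is thus an equalizer of $Du_k$ and $1_{Dk}$, that is, a
splitting of the idempotent $Du_k$. Splittings are preserved by all
functors and exist in all Cauchy complete categories.

Conversely, let $L$ be the limit of the Yoneda embedding
$\I \to [\I^\op, \Set]$. Then $L(k)$ is the set of cones on $\id_\I$ with
vertex $k$. The functor $\colim \from [\I^\op, \Set] \to \Set$ sends each
representable to $1$. If it preserves this limit then $\colim L \iso 1$, so
some $L(k)$ is nonempty.
\end{proof}

\begin{lemma}
\label{lemma:exist}
If $\A$ is small then $\refl(\A)$ is Cauchy complete and has a terminal
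object.
\end{lemma}

\begin{proof}
All $\Set$-valued functors on $\A$ or $\A^\op$ are small. If $X$ is a
retract of a reflexive functor $Y$ then, by naturality, $\eta_X$ is a
retract of $\eta_Y$ and so is invertible. Since idempotents split in
$[\A^\op, \Set]$, they split in $\refl(\A)$.

It remains to show that the terminal functor $1$ is reflexive. Write $t_a$
for the unique map $a \to 1$, and let $\beta \in \ddu{1}(a)$. For any
$g \from 1 \to a'$, the composite $g t_{a'}$ is a map in $\A$ and
$g = g t_{a'} g$. Naturality of $\beta$ gives
$\beta(g) = g t_{a'} \beta(g) = g t_a$. So $\eta_1(t_a)$ is the only
element of $\ddu{1}(a)$.
\end{proof}

\begin{thm}
\label{thm:limits}
These four conditions on a small category $\I$ are equivalent:
\begin{enumerate}
\item $\refl(\A)$ has weak $\I$-limits whenever $\A$ is small;
\item $\refl(\A)$ has $\I$-limits whenever $\A$ is small;
\item all Cauchy complete categories with a terminal object have
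$\I$-limits;
\item $\I$ is an absolute limit shape or has no objects.
\end{enumerate}
\end{thm}

The equivalence of (ii)--(iv) is Theorem~11.6 of Avery and
Leinster~\cite{AL}. They adjoin to $\I$ an object carrying two cones,
compute a limit of representables and its conjugate, and find an element of
the double conjugate that is not an evaluation. We borrow their
construction, but adjoin two such objects instead of one. Then neither the
limit nor its conjugate has to be computed.

\begin{proof}
Lemma~\ref{lemma:abs} gives (iv)$\Rightarrow$(iii), Lemma~\ref{lemma:exist}
gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is trivial. Suppose
that (i) holds and (iv) fails. Then $\I$ is nonempty and, by
Lemma~\ref{lemma:abs}, there is no cone on $\id_\I$.

Form $\A$ by adding to $\I$ two objects $z$ and $z'$, together with two
maps, labelled $0$ and $1$, from each of them to each object of $\I$.
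Composition with maps in $\I$ preserves labels, and the only other new maps
are identities. Let $(\pi_i \from L \to i)$ be a weak limit of
$\I \incl \A \incl \refl(\A)$. The maps labelled $0$ form cones with
vertices $z$ and $z'$, so there exist maps $z \to L$ and $z' \to L$.

Take any $x \from a \to L$ and $g \from L \to a'$ with $a, a' \in \A$. Then
$a \in \{z, z'\}$, for otherwise $(\pi_i x)$ would be a cone on $\id_\I$.
Also $a' \in \I$, for otherwise there would be a map between $z$ and $z'$.
So for $\varepsilon \in \{0, 1\}$, we may define $\phi_\varepsilon(g, x)$
to be the map $a \to a'$ labelled $\varepsilon$. This is a matrix from $L$
to $L$, because in $\A$, the only map into $a$ is the identity and the maps
out of $a'$ preserve labels. By Lemma~\ref{lemma:refl-matrix}, it is the
matrix of some $h_\varepsilon \from L \to L$.

Now choose $x \from z \to L$ and $i \in \I$. The map
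\[
\phi_0(\pi_i, h_1 x) = \pi_i h_0 h_1 x = \phi_1(\pi_i h_0, x)
\]
is labelled both $0$ and $1$, a contradiction.
\end{proof}

\end{document}
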